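\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Degrees of isomorphism in finite computable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goncharov proved that if a structure has finite computable dimension, then any two of its computable copies that are $\zero'$-computably isomorphic are computably isomorphic. We show that every degree that is c.e.\ in and strictly above $\zero'$ is the degree of categoricity of a structure of computable dimension $2$. We also construct a structure of computable dimension $2$ whose computable copies are isomorphic relative to almost every oracle. In the other direction, we extend Goncharov's theorem to certain degrees strictly between $\zero'$ and $\zero''$.
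\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic problem of computable structure theory is to measure the information needed to match one computable copy of a structure with another. The \emph{categoricity spectrum} of a computable structure consists of the degrees that compute isomorphisms between all of its computable copies, and a least element of this spectrum is called the \emph{degree of categoricity} \cite{FKM}. McNicholl and Stull localized this notion to a single pair of copies, whose \emph{degree of isomorphism} is the least degree of an isomorphism between them. They proved that for computable $p \geq 1$ other than $2$, comparing the computable presentations of $\ell^p$ with the standard one produces exactly the c.e.\ degrees \cite{MS}.

Much is now known about which degrees occur for arbitrary structures. Every degree of categoricity is hyperarithmetic \cite{CFS}. Every degree below $\zero'$ is a degree of categoricity \cite{CN}, and so is every degree between $\zero^{(\alpha)}$ and $\zero^{(\alpha+1)}$ when $\alpha$ is a computable ordinal \cite{CR}. See \cite{NotStrong} for recent developments.

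The global and local notions coincide for structures of computable dimension $2$. Here, the \emph{computable dimension} is the number of computable copies up to computable isomorphism. Goncharov discovered that every finite dimension is possible \cite{G80}. He also found an obstruction: if two computable copies are $\zero'$-computably isomorphic but not computably isomorphic, then the dimension is infinite \cite{G82}. This theorem is a standard tool for ruling out finite dimension in algebraic classes. His examples are all $\zero''$-computably categorical, and Csima and Stephenson built one whose degree of categoricity is strictly below $\zero''$ and incomparable with $\zero'$ \cite{CS}. Turetsky introduced a second construction, which codes a tree modulo $\zero''$ \cite{T}. With it, Csima and Rossegger showed that a degree above $\zero''$ is the degree of categoricity of a structure of dimension $2$ just when it is the least degree of a path through some computable tree \cite{CR}.

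These results leave a gap between the obstruction at $\zero'$ and the characterization above $\zero''$. As far as we know, it was not determined for any degree strictly between the two whether it is the degree of categoricity of a structure of finite dimension. We prove the following three theorems.

\begin{theorem}\label{thm:main.1}
Suppose $\dd$ is c.e.\ in and above $\zero'$, and let $N \geq 2$ be an integer. Then, $\dd$ is the degree of categoricity of a structure of computable dimension $N$ if and only if $\dd \neq \zero'$. In that case, the structure can be chosen so that $\dd$ is the degree of isomorphism of any two computable copies that are not computably isomorphic.
\end{theorem}

\begin{theorem}\label{thm:main.2}
For each integer $N \geq 2$, there is a structure of computable dimension $N$ whose categoricity spectrum consists of exactly the degrees that compute a function that is diagonally noncomputable relative to $\zero'$. In particular, its computable copies are isomorphic relative to almost every oracle.
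\end{theorem}

\begin{theorem}\label{thm:main.3}
Suppose $\dd$ is c.e.\ in and strictly above $\zero'$. Then, there is a degree $\mathbf{g}$ with $\zero' < \mathbf{g} < \dd$ for which Goncharov's theorem holds. That is, a structure has infinite computable dimension whenever two of its computable copies are $\mathbf{g}$-computably isomorphic but not computably isomorphic.
\end{theorem}

Together with \cite{CR}, Theorem \ref{thm:main.1} settles the problem for all degrees that are c.e.\ in and above some $\zero^{(\alpha)}$. Such a degree is the degree of categoricity of a structure of dimension $2$ if and only if it is not below $\zero'$. Theorem \ref{thm:main.3} shows that enumerability cannot be dropped here, and it gives degrees of categoricity that are not below $\zero'$ but require infinite dimension. Our structures have infinite signatures, but by \cite{HKSS} the same dimensions and spectra are realized by graphs, integral domains, and $2$-step nilpotent groups.

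Theorems \ref{thm:main.1} and \ref{thm:main.2} come from a new construction of structures of finite dimension. As in Franklin and Turetsky \cite{FT} and Turetsky \cite{T}, we code a tree into translations of vector spaces over $\F$. As in \cite{CGKS} and \cite{T}, we name a constant in a computably categorical structure. The new ingredient is how categoricity is obtained. Each computable copy gives a system of linear equations, and we adjoin a computable solution to every such system. All that must be controlled is one bit of each solution, which has to be chosen linearly. No tree of strategies is needed.

Background and preliminary material occupy Sections \ref{sec:back} and \ref{sec:prelim}. Section \ref{sec:selection} carries out the reduction just described. Theorems \ref{thm:main.1}, \ref{thm:main.2}, and \ref{thm:main.3} are proved in Sections \ref{sec:ce}, \ref{sec:dnc}, and \ref{sec:extension} respectively.

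\section{Background}\label{sec:back}

``Almost all'' means all but finitely many, whereas ``almost every oracle'' refers to Lebesgue measure. Finite sets are identified with their canonical indices.

\subsection{Trees}

We write $\N^*$ for the set of finite sequences from $\N$ and call its elements \emph{nodes}. A node $\nu$ has length $|\nu|$, entries $\nu(0), \ldots, \nu(|\nu|-1)$, and \emph{children} $\nu^\frown i$, of which it is the \emph{parent}. A \emph{tree} is a nonempty set of nodes that is closed under prefixes. A function $f : \N \to \N$ is a \emph{path} through a tree $T$ if $f \res n \in T$ for all $n$.

\subsection{Background from computable structure theory}

Signatures are computable and may be infinite. Replacing functions and constants by their graphs changes neither the computable copies nor the isomorphisms, so we pass to a relational signature when convenient. The following is due to Goncharov \cite{G82}.

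\begin{theorem}\label{thm:goncharov}
Suppose $\A$ and $\B$ are computable structures that are $\zero'$-computably isomorphic but not computably isomorphic. Then, $\A$ has infinite computable dimension.
\end{theorem}

\subsection{Background from computability theory}

Our general reference is \cite{Soare}. We list the partial computable functions as $\varphi_e$ and the Turing functionals as $\Phi_e$. Let $k_0, k_1, \ldots$ be a one-to-one computable enumeration of the halting set $K$, and let $K_s = \{k_0, \ldots, k_s\}$. The next lemma is standard; see \cite{LS}.

\begin{lemma}\label{lm:good}
Suppose $V$ is $\Sigma^0_2$. Then, there is a computable sequence of finite sets $V_s$ so that each element of $V$ belongs to almost all $V_s$ and so that $V_s \subseteq V$ for infinitely many $s$.
\end{lemma}

\begin{proof}
Write $V = \dom \Phi_e^K$. Put $n < s$ in $V_s$ if $\Phi_e^{K_s}(n)$ halts within $s$ steps and queries only numbers below $k_s$. The first property holds because $k_s \to \infty$. The second holds because $K_s \res k_s = K \res k_s$ for infinitely many $s$.
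\end{proof}

Let $J(e) = \Phi_e^K(e)$. A total function $g$ is \emph{diagonally noncomputable (DNC) relative to $\zero'$} if $g(e) \neq J(e)$ whenever $J(e)$ is defined. Choosing the values $g(e) < 2^{e+2}$ at random gives such a function with probability at least $1/2$. So, by the zero-one law, almost every oracle computes one. We use the following well-known fact; compare \cite{KMS}.

\begin{lemma}\label{lm:dnc}
Suppose the sets $B_n$ are uniformly $\Sigma^0_2$ and that $|B_n| \leq h(n)$ for a positive computable function $h$. If $g$ is DNC relative to $\zero'$, then $g$ computes a function $f$ so that $f(n) \notin B_n$ for all $n$.
\end{lemma}

\begin{proof}
Given $n$, identify $\N$ with $\N^{h(n)}$, and enumerate $B_n$ with oracle $K$. For $i < h(n)$, compute $e_i$ so that $J(e_i)$ is the $i$th coordinate of the $i$th element enumerated, if there is one. Let $f(n) = (g(e_0), \ldots, g(e_{h(n)-1}))$.
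\end{proof}

\section{Preliminaries}\label{sec:prelim}

A \emph{tower} $G$ consists of $\F$-vector spaces $G_0 = \F, G_1, G_2, \ldots$ with disjoint and uniformly c.e.\ bases, together with linear maps $\pi : G_{n+1} \to G_n$ given by one partial computable function. We identify a vector with the finite set of basis elements that occur in it. Let $\widehat{G} = \prod_n G_n$. An element $x$ of $\widehat{G}$ is \emph{computable} if $n \mapsto x_n$ is. Its \emph{boundary} $\partial x \in \widehat{G}$ is defined by
\[
(\partial x)_n = x_n + \pi x_{n+1}.
\]
We call $x$ a \emph{thread} if $\partial x = 0$ and $x_0 = 1$. Note that if $\partial x = c$ and $n \leq t$, then
\begin{equation}\label{eq:telescope}
\pi^{t-n} x_t = x_n + \sum_{n \leq m < t} \pi^{m-n} c_m.
\end{equation}
Note also that if $c_m = 0$ for almost all $m$, then
\begin{equation}\label{eq:finite}
c = \partial y, \quad \text{where } y_n = \sum_{m \geq n} \pi^{m-n} c_m,
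\end{equation}
and this $y$ is computable.

\begin{proposition}\label{prop:structure}
Suppose $H$ is a tower that has a thread but no computable thread. Suppose also that every computable element of $\widehat{H}$ is the boundary of a computable element. Then, there is a structure of computable dimension $2$ whose categoricity spectrum is the set of degrees that compute a thread of $H$.
\end{proposition}

\begin{proof}
The universe is the disjoint union of the spaces $H_n$. It is infinite and c.e., so we may identify it with $\N$. There is a unary predicate for each $H_n$. For each basis element $v$ of $H_n$, there is a unary function that adds $v$ on $H_n$ and is the identity elsewhere. There is a function for $\pi$, taken to be the identity on $H_0$. Finally, there is a constant. For $a \in \F$, let $\A_a$ be the structure in which the constant is $a \in H_0$.

A bijection that respects the predicates and translations acts on each $H_n$ by adding some $y_n$. It respects $\pi$ just when $\partial y = 0$. So, the isomorphisms of $\A_0$ onto $\A_1$ are the translations by threads. Thus, $\A_0$ and $\A_1$ are isomorphic but not computably isomorphic.

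It remains to show that every computable copy $\B$ is computably isomorphic to $\A_0$ or $\A_1$. The space $H_n$ acts simply transitively on the $n$th predicate of $\B$, and this action is computable uniformly in $n$. Compute a point $b_n$ in that predicate, and compute the vector $c_n \in H_n$ so that $\pi(b_{n+1}) = b_n + c_n$. By hypothesis, $c = \partial y$ for a computable $y$. Then, $\pi(b_{n+1} + y_{n+1}) = b_n + y_n$. So, the map that sends $v \in H_n$ to $b_n + y_n + v$ is a computable bijection onto $\B$ that respects everything except possibly the constant. It is therefore an isomorphism from $\A_0$ or from $\A_1$.
\end{proof}

The following familiar device lets us confine attention to dimension $2$.

\begin{lemma}\label{lm:N}
Suppose $\A$ has computable dimension $2$ and categoricity spectrum $S$, and let $N \geq 2$. Then, there is a structure of computable dimension $N$ so that, for any two of its computable copies that are not computably isomorphic, $S$ is the set of degrees that compute an isomorphism between them.
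\end{lemma}

\begin{proof}
Let $\A_0$ and $\A_1$ represent the computable copies of $\A$, in a relational signature. Take $N-1$ disjoint copies of $\A$, and add the equivalence relation that has them as its classes. Two computable copies of the result are computably isomorphic just when they have the same number of classes that are computably isomorphic to $\A_1$. This number can be any of $0, \ldots, N-1$. Every degree in $S$ computes an isomorphism between any two computable copies. If the numbers differ, then every isomorphism matches a class of one kind with a class of the other, and so its degree is in $S$.
\end{proof}

\section{A selection theorem}\label{sec:selection}

Let $T$ be a c.e.\ tree. The \emph{tower of $T$} is the tower $G$ in which $G_n$ has the nodes of $T$ of length $n$ as a basis and $\pi$ sends each node to its parent. We regard the elements of $\widehat{G}$ as the subsets of $T$ that have finitely many nodes of each length. Let $c^e_n$ be the set of nodes of length $n$ in the finite set $\varphi_e(n)$, when this is defined. Every computable element of $\widehat{G}$ has the form $c^e$, and the condition $c^e \in \widehat{G}$ is $\Pi^0_2$.

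\begin{definition}\label{def:selector}
A \emph{selector} for $T$ is a linear map $\chi$ from the computable elements of $\widehat{G}$ into $\F$ so that $\{(e,a) : c^e \in \widehat{G} \text{ and } \chi(c^e) = a\}$ is $\Sigma^0_3$. An element $x \in \widehat{G}$ is \emph{exceptional} if $\partial x$ is computable and $x_0 \neq \chi(\partial x)$.
\end{definition}

For example, the set of prefixes of a path is a thread and so is exceptional.

\begin{theorem}\label{thm:selection}
Suppose $T$ is a c.e.\ tree that has a path, and suppose $\chi$ is a selector for $T$ that has no computable exceptional element. Then, there is a structure of computable dimension $2$ whose categoricity spectrum is the set of degrees that compute an exceptional element.
\end{theorem}

To prove this, we enlarge $G$ to a tower $H$ in which each computable $c \in \widehat{G}$ is the boundary of a computable $z$ with $z_0 = \chi(c)$. Fix uniformly c.e.\ sets $Z_j$ so that $(e,a)$ belongs to the set in Definition \ref{def:selector} if and only if $Z_{\langle e,a,w \rangle}$ is infinite for some $w$.

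The new basis elements are arranged in \emph{strands}. A strand $\alpha$ has a \emph{type} $(j,F)$, where $j = \langle e,a,w \rangle$ and $F \subseteq \{0, \ldots, j\}$. Its first term is $z^\alpha_0 = a \in G_0$. Its later terms $z^\alpha_n \in H_n$ are new basis elements, created in order. When we create $z^\alpha_{n+1}$, we choose $d^\alpha_n \in G_n$ and set
\begin{equation}\label{eq:strand}
\pi z^\alpha_{n+1} = z^\alpha_n + d^\alpha_n.
\end{equation}
A strand is \emph{open} when it is started, and it may later be \emph{closed}.

Let $\ell_i(s)$ be the largest $n \leq s$ so that, for each $m < n$, $\varphi_i(m)$ halts within $s$ steps and is a set of basis elements of $H_m$ that were enumerated into $T$ or created before stage $s$. This is nondecreasing in $s$. At stage $s > 0$ we do the following.
\begin{enumerate}
\item Close each open strand of type $(j,F)$ for which there is an $i \leq j$ with $i \notin F$ and $\ell_i(s) > \ell_i(s-1)$. Then, start a strand of each type $(j,F)$ with $j \leq s$ that has no open strand.
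\item Consider each open strand $\alpha$, with type as above and last term $z^\alpha_n$. Suppose we have seen by stage $s$ that $|Z_j| > n$ and that $c^e_n$ is defined and contained in $T$. If also $\ell_i(s) > n+1$ for all $i \in F$, create $z^\alpha_{n+1}$ with $d^\alpha_n = c^e_n$.
\item Add one term to each closed strand $\alpha$ by the following rule. If $z^\alpha_n$ was its last term when it was closed, then $d^\alpha_n$ is either $0$ or a single node, chosen so that $\sum_{m \leq n} \pi^m d^\alpha_m = z^\alpha_0$. For $m > n$, $d^\alpha_m = 0$.
\end{enumerate}
The last step is effective since $T$ is c.e.\ and has nodes of every length. This defines the tower $H$. Note that a finite strand is never closed.

\begin{lemma}\label{lm:strands}
The strands have the following properties.
\begin{enumerate}
\item If $\alpha$ is infinite, then $z^\alpha$ is computable, $\partial z^\alpha \in \widehat{G}$, and $\chi(\partial z^\alpha) = z^\alpha_0$.
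\item Every computable $c \in \widehat{G}$ equals $\partial z^\alpha$ for some infinite $\alpha$.
\item If $c \in \widehat{H}$ is computable, then only finitely many finite strands have a basis element that occurs in $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By \eqref{eq:strand}, $\partial z^\alpha = d^\alpha$. If $\alpha$ is never closed, then $Z_j$ is infinite and $d^\alpha = c^e$, so $\chi(d^\alpha) = a$. If $\alpha$ is closed, then \eqref{eq:finite} gives a computable $y \in \widehat{G}$ with $\partial y = d^\alpha$ and $y_0 = z^\alpha_0$. Since $y$ is not exceptional, $\chi(d^\alpha) = y_0$.

(2): Choose $j = \langle e,a,w \rangle$ so that $c^e = c$ and $Z_j$ is infinite. Let $F$ be the set of $i \leq j$ for which $\ell_i$ is unbounded. Strands of type $(j,F)$ are closed only finitely often. The last one to be started is infinite, and its boundary is $c$.

(3): Let $\varphi_i$ compute $c$, so that $\ell_i$ is unbounded. Suppose $\alpha$ is a finite strand of type $(j,F)$ with $j \geq i$. Since $\alpha$ is never closed, $i \in F$. So, when $z^\alpha_n$ is created at a stage $s$, we have $\ell_i(s) > n$. Every basis element in $c_n$ thus existed before stage $s$, and so $z^\alpha_n$ does not occur in $c_n$. There are finitely many types with $j < i$, and each has at most one strand that is never closed.
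\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
By \eqref{eq:strand}, when $n \geq 1$ and $v \in H_{n+1}$, the element $z^\alpha_n$ occurs in $\pi v$ if and only if $z^\alpha_{n+1}$ exists and occurs in $v$. We use this twice.

We first claim that a degree computes a thread of $H$ if and only if it computes an exceptional element. Let $y$ be a thread of $H$. The same strands occur in $y_n$ for every $n \geq 1$. They therefore form a finite set $S$ of infinite strands, and $x = y + \sum_{\alpha \in S} z^\alpha$ belongs to $\widehat{G}$. By Lemma \ref{lm:strands}(1), $x \leq_T y$, the boundary $\partial x = \sum_{\alpha \in S} \partial z^\alpha$ is computable, and
\[
x_0 = 1 + \sum_{\alpha \in S} z^\alpha_0 = 1 + \chi(\partial x).
\]
So, $x$ is exceptional. Conversely, if $x$ is exceptional, choose an infinite $\alpha$ with $\partial z^\alpha = \partial x$. Then, $x + z^\alpha$ is an $x$-computable thread of $H$. This proves the claim. In particular, $H$ has a thread but no computable thread.

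We next claim that each computable $c \in \widehat{H}$ is the boundary of a computable element. By Lemma \ref{lm:strands}(3), there is an $n_0 \geq 1$ so that only infinite strands occur in $c_n$ when $n \geq n_0$. Let $y_n = 0$ for $n \leq n_0$. For $n \geq n_0$, let $y_{n+1}$ be the sum of the elements $z^\alpha_{n+1}$ so that $z^\alpha_n$ occurs in $y_n + c_n$. All of these strands are infinite, so $y$ is well-defined and computable. Moreover, $(c + \partial y)_n \in G_n$ for $n \geq n_0$. So, $c + \partial y$ is the sum of a computable element of $\widehat{G}$ and an element of $\widehat{H}$ with finitely many nonzero terms. By Lemma \ref{lm:strands}(2) and \eqref{eq:finite}, both are boundaries of computable elements.

The theorem now follows from Proposition \ref{prop:structure}.
\end{proof}

\section{Every degree c.e.\ in and strictly above $\zero'$ occurs in dimension $2$}\label{sec:ce}

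Suppose $\dd$ is c.e.\ in and strictly above $\zero'$. Let $V \in \dd$ be $\Sigma^0_2$, and let $V_s$ be as in Lemma \ref{lm:good}. Set $W = K \oplus V$ and $W_s = (K_s \oplus V_s) \cap [0,s)$. Then, $W$ has degree $\dd$, and $n \in W$ if and only if $n \in W_s$ for almost all $s$. Also, $W_s \subseteq W$ for infinitely many $s$. Since $W$ is $\Sigma^0_2$ but not $\Delta^0_2$, it is infinite and is not $\Pi^0_2$.

Our selector will be a limit along the sequence $\{m_n\}_{n \in W}$ provided by the next lemma. Its proof is a variant of the $e$-state method of Friedberg (see \cite{Soare}).

\begin{lemma}\label{lm:markers}
There is a computable assignment of a number $m(n,s) \leq s$ to each pair $(n,s)$ with $n \in W_s$ so that the following hold.
\begin{enumerate}
\item If $m(n,s) = m$ and $m \leq r \leq s$, then $n \in W_r$, and $m(k,r) = m$ for some $k \leq n$ in $W_r$.
\item If $n \in W$, then $m_n = \lim_s m(n,s)$ exists.
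\item If $\lambda : \N \to \{0,1\}$ is computable, then $\lambda(m_n)$ has the same value for almost all $n \in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_0, \psi_1, \ldots$ be uniformly partial computable $\{0,1\}$-valued functions, each of which is total or has finite domain, that include all total computable ones. A \emph{state} is an infinite sequence whose terms are pairs $(k,a) \in \N \times \{0,1\}$ or the symbol $\infty$. Order the pairs lexicographically, place $\infty$ above them, and order the states lexicographically.

When $n \in W_s$, marker $n$ has a position and a state at stage $s$. We treat the elements of $W_s$ in increasing order. If $n \notin W_{s-1}$, marker $n$ begins at position $s$ in the state $(\infty, \infty, \ldots)$. Otherwise, it begins as it ended stage $s-1$. It then makes the following moves for as long as one is possible.
\begin{itemize}
\item[(a)] Suppose its position is $m$, that $e < n$, and that the $e$th term of its state is $\infty$. If $\psi_e(m)$ halts within $s$ steps with value $a$, it changes that term to $(n,a)$ and all later terms to $\infty$.
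\item[(b)] Suppose a marker $k < n$ in $W_s$ has a smaller state and has a position $m'$ so that $n \in W_r$ whenever $m' \leq r \leq s$. Then, marker $n$ copies the position and state of marker $k$.
\end{itemize}
Let $m(n,s)$ be its position at the end. Each move lowers the state. Marker $n$ has finitely many possible states, since only its first $n$ terms can be pairs and these pairs $(k,a)$ have $k \leq n$. So, each stage ends, and a marker $n \in W$ moves finitely often. This gives (2), and (1) follows by induction on $s$ and then on $n$. Note that $m_n > n$ by (1). For $n \in W$, let $\rho_n$ be the final state of marker $n$.

An induction on the moves shows the following.
\begin{itemize}
\item[$(*)$] If a marker at position $m$ has a state $\rho$ with $\rho(e) = (k,a)$, then $\psi_e(m) = a$. Moreover, at some stage $s \geq m$, marker $k$ made a move (a) that gave it a state beginning with $\rho \res (e+1)$.
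\end{itemize}

Call a state \emph{recurrent} if some marker $k \notin W$ has it at the end of infinitely many stages. There is a recurrent state, since otherwise $W = \lim_s W_s$ would be $\Delta^0_2$. For each $e$, take the least of the sequences $\rho \res e$ with $\rho$ recurrent. These extend one another, so they are the prefixes of a single state $\sigma$. By (1), the positions of a marker $k \notin W$ tend to infinity. So, because of move (b),
\begin{equation}\label{eq:upper}
\rho_n \res e \leq \sigma \res e \quad \text{for almost all } n \in W.
\end{equation}

We show by induction on $e$ that equality holds in \eqref{eq:upper} for almost all $n \in W$. This is trivial when $e = 0$; assume it for $e$. If $\psi_e$ is not total, then $\rho_n(e) = \infty$ for almost all $n \in W$, and the assertion for $e+1$ follows from \eqref{eq:upper}.

Suppose $\psi_e$ is total. Then, $\rho_n(e) \neq \infty$ for all $n > e$ in $W$. Let $P$ be the set of all $n$ so that, at the end of infinitely many stages, marker $n$ has a state that begins with $\sigma \res e$ followed by a pair. The set $P$ is $\Pi^0_2$ and contains almost all of $W$. Since $W$ is not $\Pi^0_2$, $P \not\subseteq W$. Hence, $\sigma(e) \neq \infty$.

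Only finitely many pairs lie below $\sigma(e)$. So, if the assertion for $e+1$ fails, there is a pair $(k,a) < \sigma(e)$ so that $\rho_n$ begins with $(\sigma \res e)^\frown (k,a)$ for infinitely many $n \in W$. By $(*)$, marker $k$ moves to a state with this prefix at infinitely many stages. Thus, $k \notin W$. At the end of each such stage, the first $e+1$ terms of its state form a sequence below $\sigma \res (e+1)$. One of these states is recurrent, which contradicts the choice of $\sigma$. This completes the induction.

When $\psi_e$ is total, we have shown that $\sigma(e)$ is a pair $(k,a)$ and that $\rho_n(e) = (k,a)$ for almost all $n \in W$. By $(*)$, $\psi_e(m_n) = a$ for these $n$. This is (3).
\end{proof}

We now define an increasing sequence of finite trees. Let $T_0 = \{\emptyset\}$. Say that $\nu$ is \emph{frozen} at stage $s$ if there is an $n \in W_s$ so that $n < |\nu|$ and $\nu \in T_{m(n,s)}$. Let
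\[
T_{s+1} = T_s \cup \{\nu^\frown i : \nu \in T_s \text{ is not frozen at stage } s \text{ and } i \leq s\},
\]
and let $T = \bigcup_s T_s$. Every entry of a node of $T_s$ is less than $s$. By Lemma \ref{lm:markers}(1), if $n \in W$, then each node of $T_{m_n}$ of length greater than $n$ is frozen at every stage $s \geq m_n$. So, all of its children in $T$ belong to $T_{m_n}$.

Let $G$ be the tower of $T$. When $c \in \widehat{G}$ is computable, so is the function $m \mapsto |c \cap T_m| \bmod 2$. By Lemma \ref{lm:markers}(3), we may define $\chi(c) \in \F$ by
\[
\chi(c) \equiv |c \cap T_{m_n}| \pmod 2 \quad \text{for almost all } n \in W.
\]
The map $\chi$ is linear. The relation ``$n \in W$ and $m_n = m$'' is $\Sigma^0_2$. So, for a fixed $n_0$, it is $\Pi^0_2$ to say that $c^e \in \widehat{G}$ and that $|c^e \cap T_{m_n}| \equiv a$ for all $n \geq n_0$ in $W$. Hence, $\chi$ is a selector.

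\begin{lemma}\label{lm:path}
$W$ computes a path through $T$.
\end{lemma}

\begin{lemma}\label{lm:decode}
Every exceptional element computes $W$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:path}]
Let $f(n) = m_n$ if $n \in W$, and let $f(n) = 0$ otherwise. Since $W$ computes $K$, it computes $f$. Suppose $f \res r \in T$. Choose $s \geq f(r)$ so that $f \res r \in T_s$, $W_s \subseteq W$, and $m(n,s) = m_n$ for all $n < r$ in $W$. If $n < r$ and $n \in W_s$, then $f \res r$ has the entry $m_n$ and so is not in $T_{m_n}$. Thus, $f \res r$ is not frozen at stage $s$, and $f \res (r+1) \in T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:decode}]
Let $x$ be exceptional. Let $E_m$ be the set of nodes of $T \setminus T_m$ whose parents are in $T_m$. A node belongs to $\partial x$ just when $x$ contains an odd number of elements from among that node and its children. Summing over $T_m$ counts each nonroot node of $T_m$ twice. Therefore,
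\[
|\partial x \cap T_m| \equiv x_0 + |x \cap E_m| \pmod 2.
\]
Since $\chi(\partial x) \neq x_0$, it follows that $x$ meets $E_{m_n}$ for almost all $n \in W$. As noted above, each node of $E_{m_n}$ has length at most $n+1$.

Let $g(n)$ be the least $s$ so that $x_0 \cup \dots \cup x_{n+1} \subseteq T_s$. Then, $g \leq_T x$, and $g(n) > m_n$ for almost all $n \in W$. So, by Lemma \ref{lm:markers}(1), for almost all $n$,
\begin{equation}\label{eq:decode}
n \in W \iff n \in W_r \text{ for all } r \geq g(n).
\end{equation}
In particular, for almost all $k$, $k \in K$ if and only if $k \in K_{g(2k)}$. So, $x$ computes $K$. It can therefore decide the right side of \eqref{eq:decode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main.1}]
By Theorem \ref{thm:goncharov}, $\zero'$ is not in the categoricity spectrum of any structure of dimension $N$. Suppose $\dd \neq \zero'$. By Lemmas \ref{lm:path} and \ref{lm:decode}, the degrees that compute an exceptional element are exactly those above $\dd$. Apply Theorem \ref{thm:selection} and Lemma \ref{lm:N}.
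\end{proof}

\section{A structure of dimension $2$ can be categorical relative to almost every oracle}\label{sec:dnc}

We build another c.e.\ tree $T = \bigcup_s T_s$ together with a selector. This time, we can afford to restrain only a computably bounded number of nodes of each length. All calculations take place in the tower of $\N^*$. When $F$ is a finite set of indices, let $c^F = \sum_{e \in F} c^e$. Say that $c^e$ is \emph{known below $t$} at stage $s$ if $\varphi_e(m)$ halts within $s$ steps for all $m < t$.

A \emph{guess} is a finite sequence $\rho$ from $\{0,1,\infty\}$. Let $I_\rho = \{e < |\rho| : \rho(e) \neq \infty\}$. The intended meaning is that $I_\rho$ lists the indices $e < |\rho|$ for which $c^e$ is total and that $\chi(c^e) = \rho(e)$ for these $e$.

Consider a pair $(F,y)$, where $F \subseteq I_\rho$ and $y$ is a finite set of nodes of a specified length $h$. We call $h$ its \emph{height}. It is a \emph{$\rho$-target} if the left side of the following is defined and
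\begin{equation}\label{eq:target}
\pi^h y + \sum_{m < h} \pi^m c^F_m = 1 + \sum_{e \in F} \rho(e)
\end{equation}
in $\F$. Its \emph{residue} at $t \geq h$ is
\[
r_t(F,y) = y + \sum_{h \leq m < t} \pi^{m-h} c^F_m.
\]
A \emph{$\rho$-refutation} of $(F,y)$ at stage $s$ is a pair $(\nu,t)$ with $h < t \leq s+1$ so that:
\begin{itemize}
\item $c^e$ is known below $t$ at stage $s$ for every $e \in I_\rho$;
\item $\nu \in r_t(F,y)$;
\item no node of $T_s$ of length $t$ extends $\nu$.
\end{itemize}
We say that $(F,y)$ is \emph{$\rho$-refutable} if it has $\rho$-refutations $(\nu,t)$ with arbitrarily large $t$. These then occur at arbitrarily late stages.

If $(F,y)$ is a $\rho$-target of height $h+1$, then its \emph{restriction} $(F, \pi y + c^F_h)$ is a $\rho$-target of height $h$. For $t > h$, the residue of the restriction is $\pi r_t(F,y)$, and so each node in it has a child in $r_t(F,y)$. Hence, a target is $\rho$-refutable if its restriction is.

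The growth of $T$ is controlled by \emph{bans}. While a ban $(\nu,t)$ is in force, no extension of $\nu$ of length $t$ may be added to the tree. For each guess $\rho$ of length $n$, the following agents are active from stage $n$ on. Each holds at most one ban at a time. It imposes a ban $(\nu,t)$ only if $t$ is larger than it was in all of that agent's earlier bans.
\begin{itemize}
\item The \emph{helper} works through an effective list in which each pair $(F,y)$ of height $n+1$ with $F \subseteq I_\rho$ appears infinitely often. It waits to learn whether the current pair is a $\rho$-target, and it skips the pair if not. Otherwise, it waits for a $\rho$-refutation $(\nu,t)$ with $t$ large enough and imposes it as a ban. Once $c^n$ is known below $t$, it lifts the ban and goes on to the next pair.
\item For each $e \in I_\rho$, there is a \emph{hunter}. Suppose it holds no ban, that $\Phi_n^{K_s}(n)$ halts within $s$ steps with value $y$, and that $(\{e\},y)$ is seen to be a $\rho$-target of height $n+1$. If this target has a $\rho$-refutation $(\nu,t)$ at the current stage with $t$ large enough, the hunter imposes it as a ban. It lifts the ban only if $K$ later changes below the use of that computation.
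\end{itemize}
Let $T_0 = \{\emptyset\}$. At stage $s$ the active agents act. We then form $T_{s+1}$ by adding each node $\nu^\frown i$ with $\nu \in T_s$ and $i \leq s$ that no ban forbids.

Call a guess $\rho$ of length $n$ \emph{sound} if $I_\rho = \{e < n : c^e \text{ is total}\}$ and every $\rho$-target of height $n+1$ is $\rho$-refutable. Soundness is decidable from $\zero''$.

\begin{lemma}\label{lm:sound}
The empty guess is sound, and every sound guess has a sound extension by one term.
\end{lemma}

\begin{proof}
A target for the empty guess has the form $(\emptyset,y)$ with $|y|$ odd, and its residues all equal $y$. Since $T_s$ has no node of length $s+1$, $(\nu,s+1)$ is a refutation at stage $s$ whenever $\nu \in y$ and $s \geq 1$.

Let $\rho$ be sound and have length $n$. If $c^n$ is not total, then $\rho^\frown \infty$ is sound by the remark on restrictions. Suppose $c^n$ is total. The guesses $\rho^\frown 0$ and $\rho^\frown 1$ give the same notion of refutation; call such refutations \emph{strong}. The helper for $\rho$ never waits forever. At the stage when it lifts a ban, that ban is a strong refutation of its current target. So, every $\rho$-target of height $n+1$ is strongly refutable.

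By way of contradiction, suppose neither $\rho^\frown 0$ nor $\rho^\frown 1$ is sound. Passing to restrictions, we obtain for each $a \in \{0,1\}$ a $\rho^\frown a$-target $(F_a,y_a)$ of height $n+1$ that is not strongly refutable. Neither is a $\rho$-target, so $n \in F_0 \cap F_1$. Adding the two instances of \eqref{eq:target} shows that $(F_0 \mathbin{\triangle} F_1, y_0 + y_1)$ is a $\rho$-target. It is therefore strongly refutable. But, its residue at $t$ is $r_t(F_0,y_0) + r_t(F_1,y_1)$. So, each of its strong refutations is a strong refutation of $(F_0,y_0)$ or of $(F_1,y_1)$. One of these is thus strongly refutable, which is a contradiction.
\end{proof}

By Lemma \ref{lm:sound}, $\zero''$ computes an infinite sequence $\rho^*$ all of whose prefixes are sound. Suppose $F$ is a finite set of indices of total sequences and $c^F = 0$. Then, $\sum_{e \in F} \rho^*(e) = 0$, since otherwise $(F,\emptyset)$ would be a target with empty residues for a prefix of $\rho^*$. It follows that $\chi(c^e) = \rho^*(e)$ gives a well-defined linear map. Its restriction to the tower of $T$ is a selector.

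\begin{lemma}\label{lm:dnc.path}
Every function that is DNC relative to $\zero'$ computes a path through $T$.
\end{lemma}

\begin{lemma}\label{lm:dnc.decode}
Every exceptional element computes a function that is DNC relative to $\zero'$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:dnc.path}]
Let $B_n$ be the set of all $\nu(n)$ so that $|\nu| = n+1$ and some ban $(\nu,t)$ is imposed and never lifted. These sets are uniformly $\Sigma^0_2$. Counting agents gives $|B_n| \leq (n+1)3^n$. By Lemma \ref{lm:dnc}, it suffices to show that $f$ is a path if $f(n) \notin B_n$ for all $n$.

A ban that forbids $f \res t$ has the form $(\nu,t)$, where $\nu$ is a prefix of $f \res t$. Only finitely many agents can impose such a ban, and each does so at most once. Every such ban is lifted. So, if $f \res (t-1) \in T$, then $f \res t \in T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:dnc.decode}]
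Let $x$ be exceptional, and choose $e$ so that $\partial x = c^e$. Suppose $n > e$, and let $\rho = \rho^* \res n$. Since $x_0 = 1 + \rho(e)$, \eqref{eq:telescope} shows that $(\{e\},x_{n+1})$ is a $\rho$-target whose residue at $t$ is $\pi^{t-n-1} x_t$. Each node in this residue has an extension of length $t$ in $T$.

If $J(n) = x_{n+1}$, then, since $\rho$ is sound, the hunter for $\rho$ and $e$ eventually imposes a refutation $(\nu,t)$ of this target and never lifts it. But, $\nu$ then has no extension of length $t$ in $T$. So, $J(n) \neq x_{n+1}$ for every $n > e$ at which $J$ is defined. A finite modification of $n \mapsto x_{n+1}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main.2}]
No computable function is DNC relative to $\zero'$. So, by Lemmas \ref{lm:dnc.path} and \ref{lm:dnc.decode}, Theorem \ref{thm:selection} applies and gives the stated spectrum. Finish with Lemma \ref{lm:N}.
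\end{proof}

\section{Goncharov's theorem holds for some degrees above $\zero'$}\label{sec:extension}

Let $\A$ and $\B$ be computable relational structures with domain $\N$. Call a finite set of pairs $\{(a_1,b_1), \ldots, (a_n,b_n)\}$ \emph{existential} if $(a_1, \ldots, a_n)$ satisfies the same existential formulas in $\A$ as $(b_1, \ldots, b_n)$ does in $\B$. This is a $\Pi^0_2$ property. We derive Theorem \ref{thm:main.3} from the following.

\begin{theorem}\label{thm:extension}
Suppose $\A$ and $\B$ are not computably isomorphic, and suppose $f$ is an isomorphism of $\A$ onto $\B$ with the following properties.
\begin{enumerate}
\item $f \leq_T L$ for a $\Sigma^0_2$ set $L$ so that $K \leq_T L$ and $L' \leq_T K'$.
\item Some $\Sigma^0_2$ family $U$ of existential sets contains every finite subset of $f$.
\end{enumerate}
Then, $\A$ has infinite computable dimension.
\end{theorem}

When $f \leq_T K$ both conditions hold, so this includes Theorem \ref{thm:goncharov}. As in Goncharov's proof, we build a copy that imitates $\A$ and $\B$ by turns. To make its approximations converge, we use the guessing method of Robinson for low sets (see \cite{Soare}), relative to $K$.

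\begin{proof}
Let $\X_j$ be $\A$ when $j$ is even and $\B$ when $j$ is odd. A \emph{tuple} is a finite one-to-one sequence, viewed as a function on an initial segment of $\N$. A \emph{play} is a sequence $(g_0, \ldots, g_j)$ in which $g_i$ is a tuple from $\X_i$.

\emph{The reply to a play.} Write $f = \Gamma^L$ and $f^{-1} = \Delta^L$. Fix $K$-computable enumerations $\{L_t\}$ and $\{U_t\}$ of $L$ and $U$. Since $L' \leq_T K'$, there is a $K$-computable function $\theta$ so that $\lim_t \theta(q,x,t)$ is $1$ if $x \in \dom \Phi_q^L$ and is $0$ otherwise. The parameter $q$ will be fixed later. Call $(a,b)$ a \emph{match} at step $t$ if $\Gamma^{L_t}(a) = b$ and $\Delta^{L_t}(b) = a$, with both computations halting within $t$ steps.

The following procedure uses oracle $K$. Given a play $(g_0, \ldots, g_j)$, it runs rounds $0, \ldots, j$ in turn, and its steps $t = 0, 1, \ldots$ are numbered consecutively across all rounds. At a step $t$ of round $i$, the \emph{match of} $x \in \dom g_i$ is the match whose first coordinate (if $i$ is even) or second coordinate (if $i$ is odd) is $g_i(x)$. For each $x$ that has a match, the procedure \emph{submits for $x$} the prefix of $L_t$ used by the two computations. The round ends at step $t$ if:
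\begin{itemize}
\item every $x \in \dom g_i$ has a match;
\item the set of these matches belongs to $U_t$;
\item $\theta(q,x,t) = 1$ for every $x \in \dom g_i$.
\end{itemize}
If round $j$ ends, the \emph{reply} is the sequence whose $x$th term is the other coordinate of the match of $x$. Thus, the reply is a tuple from $\X_{j+1}$ that satisfies the same existential formulas as $g_j$.

\emph{The construction.} By way of contradiction, suppose each computable copy of $\A$ is computably isomorphic to one of the computable copies $\D_1, \ldots, \D_N$, which we take to have domain $\N$. None of these is computably isomorphic to both $\A$ and $\B$. So, we can effectively assign to each $j$ a pair $(\varphi_e, \D_i)$ with $\D_i$ not computably isomorphic to $\X_j$, in such a way that every pair $(\varphi_e, \D_i)$ is assigned to some $j$.

The \emph{diagram} of a tuple of length $n$ is the set of atomic and negated atomic formulas that it satisfies, in the variables $v_0, \ldots, v_{n-1}$, equality, and the first $n$ relation symbols. A tuple \emph{accepts} a diagram $\delta$ if it has an extension in its own structure whose diagram is $\delta$. This is an existential property of the tuple. We build diagrams $\delta_0 \subseteq \delta_1 \subseteq \cdots$. Their union will describe a computable structure $\CC$ on $\N$, with $v_x$ naming $x$.

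When $j$ is assigned $(\varphi_e,\D_i)$, let $\ell_j(s)$ be the largest $\ell$ so that within $s$ steps $\varphi_e$ halts on $[0,\ell)$ and takes every value below $\ell$, and so that $\varphi_e \res \ell$ is a tuple whose diagram in $\D_i$ is contained in $\delta_s$. This is nondecreasing in $s$. If the diagrams grow without bound, then $\ell_j$ is unbounded just when $\varphi_e$ is an isomorphism of $\CC$ onto $\D_i$.

We keep a current play $(g_0, \ldots, g_k)$, all of whose tuples accept the current diagram. For each $i < k$, we store a computation, from an approximation to $K$, of a reply to $(g_0, \ldots, g_i)$. The tuple $g_{i+1}$ extends this apparent reply. Whenever $K$ is seen to change below the use of that computation, we delete $g_{i+1}, \ldots, g_k$. Initially, $k = 0$, and $g_0$ and $\delta_0$ are empty.

At stage $s$, we first advance the enumeration of $K$. A number $j \leq k$ \emph{requires attention} if $\ell_j(s) > |g_j|$. The number $k+1$ requires attention if the current approximation to $K$ gives a reply to the current play within $s$ steps of computation. Take the least $j$ that requires attention, if there is one. If $j \leq k$, let $g = g_j$ and delete $g_{j+1}, \ldots, g_k$. If $j = k+1$, let $g$ be the apparent reply and store its computation. Now search for a tuple $g' \supseteq g$ from $\X_j$ so that:
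\begin{itemize}
\item the range of $g'$ includes $[0,s]$;
\item the diagram $\delta'$ of $g'$ contains $\delta_s$;
\item each of $g_0, \ldots, g_{j-1}$ accepts $\delta'$.
\end{itemize}
Meanwhile, continue to enumerate $K$, and abandon the search if a stored computation is destroyed. If $g'$ is found, let $g_j = g'$ and $\delta_{s+1} = \delta'$. In all other cases, let $\delta_{s+1} = \delta_s$.

The search always ends. For, suppose all stored computations are correct. Then, $g$ accepts $\delta_s$, so some $g'$ meets the first two conditions. Replies preserve existential formulas, so $g_{j-1}, \ldots, g_0$ accept $\delta'$ by downward induction.

\emph{The verification.} Call a play \emph{final} if it is a prefix of the current play at almost all stages. This is a $\Sigma^0_2$ property. Let $Q$ be the set of all $x$ so that the procedure, on some final play, submits a true prefix of $L$ for $x$. Then, $Q$ is c.e.\ in $L$ uniformly in $q$. By the recursion theorem, fix $q$ so that $Q = \dom \Phi_q^L$.

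Every final play has a reply. For, suppose round $i$ does not end. At all late steps, each $x \in \dom g_i$ has a match that lies in $f$ and uses a true prefix of $L$. So, $\dom g_i \subseteq Q$, and all three conditions for ending the round eventually hold.

We claim that there are final plays of every length. Suppose $(g_0, \ldots, g_{j-1})$ is final or that $j = 0$. Eventually, no $i < j$ requires attention. Since a final play has a reply, $g_j$ is eventually defined and never again deleted. Suppose it is then extended infinitely often. The union of its values is a computable isomorphism of $\CC$ onto $\X_j$. Also, $\ell_j$ is unbounded, so $\CC$ is computably isomorphic to the structure $\D_i$ assigned to $j$. This contradicts the assignment. So, $g_j$ settles, which proves the claim.

Let $g_0, g_1, \ldots$ now denote the final tuples. Each $g_{j+1}$ extends the true reply to $(g_0, \ldots, g_j)$, and the range of $g_j$ includes $[0,j)$. So, $\CC$ is a computable structure on $\N$, and each $g_{2j}$ is a partial isomorphism from $\CC$ into $\A$. Each $\ell_j$ is bounded, so $\CC$ is not computably isomorphic to any $\D_i$.

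It remains to show that $\CC \cong \A$. Run the procedure through all of the final tuples. Suppose that at some step $x$ has a match $(a,b)$ that uses a true prefix of $L$. The enumeration of $L$ is monotone, so $(a,b)$ is a match at all later steps. It therefore remains the match of $x$, and $g_{2j}(x) = a$ for almost all $j$.

This happens for every $x$. For, $\theta(q,x,t) = 1$ at the end of almost all rounds, and so $x \in Q$. Thus, $\lim_j g_{2j}$ exists and embeds $\CC$ into $\A$. Finally, given $a \in \A$, choose an even $j > a$ so that throughout round $j$ the pair $(a,f(a))$ is a match that uses a true prefix of $L$. The number $x$ with $g_j(x) = a$ is then mapped to $a$ in the limit. So, the embedding is onto, and we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main.3}]
Every c.e.\ degree is the join of two low c.e.\ degrees, and every noncomputable c.e.\ set computes a $1$-generic set \cite{Soare}. We relativize these facts to $K$. They give a $\Sigma^0_2$ set $L$ so that $K <_T L$, $L' \leq_T K'$, and $\deg(L) \leq \dd$, together with a set $Y \leq_T L$ that is $1$-generic relative to $K$. Let $\mathbf{g} = \deg(Y \oplus K)$. Then, $\zero' < \mathbf{g} \leq \dd$.

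Suppose $f = \Phi_e^{Y \oplus K}$ is an isomorphism between computable structures $\A$ and $\B$ that are not computably isomorphic. They are infinite, so we may assume that they are relational and have domain $\N$. Let $S$ be the set of binary strings $\tau$ so that some finite subset of $\Phi_e^{\tau \oplus K}$ is not existential. Then, $S$ is $\Sigma^0_2$ and contains no prefix of $Y$. By genericity, some prefix $\sigma$ of $Y$ has no extension in $S$. Let $U$ consist of the finite subsets of the functions $\Phi_e^{\tau \oplus K}$ with $\tau \supseteq \sigma$. This is a $\Sigma^0_2$ family of existential sets that contains every finite subset of $f$. By Theorem \ref{thm:extension}, $\A$ has infinite computable dimension.

Finally, $\mathbf{g} \neq \dd$ by Theorem \ref{thm:main.1}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Finite computable dimension does not require isomorphisms anywhere near $\zero''$. A random oracle can suffice, and so can any degree that is c.e.\ in and strictly above $\zero'$, even one that is low over $\zero'$. At the same time, each degree of the latter kind bounds a degree strictly above $\zero'$ at which Goncharov's obstruction persists.

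We have not characterized all degrees of categoricity of structures of finite dimension. Theorems \ref{thm:main.1} and \ref{thm:main.3} show that the answer between $\zero'$ and $\zero''$ cannot be read from the jump of the degree, since both possibilities occur among degrees that are low over $\zero'$. Two questions are natural next steps. Is every degree that is d.c.e.\ in and strictly above $\zero'$ the degree of categoricity of a structure of dimension $2$? And, since adjoining solutions creates automorphisms, which of the degrees in Theorem \ref{thm:main.1} are realized by rigid structures of dimension $2$?

\end{document}
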